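# A short proof of adaptive posterior contraction for the kernel mixture of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Xie and Xu that the posterior under a kernel mixture of polynomials prior contracts adaptively in $L_2$ at the minimax rate, up to a logarithmic factor. We bound the posterior probability in terms of four random variables and apply Markov's inequality to each. Three of their expectations follow from one Gaussian integral and Taylor's theorem. The fourth is the expected maximum of the likelihood ratio, which is easy to bound because the level sets of the kernel are cubes. No test functions, Kullback–Leibler neighborhoods, sup-norm entropy bounds or general contraction theorems are needed. The proof covers unknown noise variance, every dimension and every boxed kernel. It also reaches the endpoint of the logarithmic exponent, with an exponentially small error bound.

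## 1 Introduction

In nonparametric regression one observes $y_i=f(\mathbf x_i)+e_i$, $i=1,\dots,n$, at random design points $\mathbf x_i\in[0,1]^p$ with Gaussian errors $e_i$, and wishes to recover $f$. Over an $\alpha$-Hölder ball the minimax rate in $L_2$ is $n^{-\alpha/(2\alpha+p)}$ (Stone, 1982). Xie and Xu (2017) introduced a prior under which $f$ is a kernel-weighted average of local polynomials, with random resolution, centers, bandwidth and coefficients. Their main result, Theorem 1 of that paper, shows that the posterior attains this rate up to a logarithmic factor without knowledge of $\alpha$.

Their proof, the only one we know of, uses a variant of the testing theory of Ghosal et al. (2000). It bounds the prior mass of a Kullback–Leibler ball, estimates the sup-norm entropy of the model, and checks a summability condition on Hellinger covering numbers. A general contraction theorem then completes the argument. The same theory underlies the results of Shen and Ghosal (2015) on random series with a nonrandom basis, and those of Xie et al. (2017) on unbounded regression functions. Walker et al. (2007) and Zhang (2006) replace tests by martingale and information-theoretic arguments, respectively. Each of these routes needs a general theorem in addition to a covering estimate for the model.

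In this paper we argue directly. The general theorem is replaced by the inequality $L\le(\sup L)^{1/2}L^{1/2}$ for the likelihood ratio $L$. The factor $L^{1/2}$ is treated one parameter value at a time, and its expectation gives the $L_2$ loss at once. The factor $\sup L$ has nothing to do with the loss, and a plain grid on the parameters bounds its expectation. On each cell of the grid we need only the *integrated* oscillation of the kernel, which is at most the volume swept out by the faces of a cube. Thus the kernel is never differentiated, and no distances between densities have to be compared.

The ingredients have a history. The factorization of $L$ is due to Walker and Hjort (2001), who used it to prove consistency; see also Bariletto et al. (2025, Section 3.1). Integrals of $L^{1/2}$ are familiar from fractional posteriors (Zhang, 2006; Bhattacharya et al., 2019). The expectation of $\sup L$ is the normalizing constant of Shtarkov (1987), used in risk bounds by Grünwald and Mehta (2019). Bounding it by envelopes over cells is a form of upper bracketing (Barron et al., 1999; Zhang, 2006). Our use of $L^{-1}$ amounts to a Rényi prior mass condition, as in Zhang and Gao (2020). The Taylor approximation is that of Xie and Xu, and truncating the resolution is standard. Our contribution is the level-set proof of Proposition 1 and the resulting elementary proof of the full theorem. No result from these papers is assumed.

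Section 2 describes the model and the prior. Section 3 states the theorem and derives it from three estimates, which are proved in Section 4. Section 5 comments on the assumptions.

## 2 Preliminaries

### 2.1 Setup

The data $\mathcal D_n=(\mathbf x_i,y_i)_{i=1}^n$ are independent with density
$$p_0(\mathbf x,y)=\phi_{\sigma_0}(y-f_0(\mathbf x))\,p_{\mathbf x}(\mathbf x).$$
Here $\phi_\sigma$ is the $\mathrm N(0,\sigma^2)$ density, and $\sigma_0\in[\underline\sigma,\overline\sigma]\subset(0,\infty)$. The design distribution $\mathbb P_{\mathbf x}$ has a bounded density $p_{\mathbf x}$ on $\mathcal X=[0,1]^p$. With $\ell=\lceil\alpha-1\rceil$, the Hölder ball $\mathfrak C^{\alpha,B}(\mathcal X)$ consists of the $\ell$ times continuously differentiable functions satisfying
$$\max_{|\mathbf s|\le\ell}\|D^{\mathbf s}f\|_\infty+\max_{|\mathbf s|=\ell}\,\sup_{\mathbf x\ne\mathbf x'}\frac{|D^{\mathbf s}f(\mathbf x)-D^{\mathbf s}f(\mathbf x')|}{\|\mathbf x-\mathbf x'\|^{\alpha-\ell}}\le B .$$
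Further notation and our convention on constants are collected in the Appendix.

A *boxed kernel* is a continuous function $\varphi:\mathbb R^p\to[0,1]$ that has support $[-1,1]^p$ and is a nonincreasing function of $\|\mathbf x\|_\infty$. Fix such a kernel, a degree $m$, and constants $1<\underline h<\overline h$.

For an integer $K\ge1$, divide $\mathcal X$ into closed cubes $\mathcal X_K(\mathbf k)$, $\mathbf k\in[K]^p$, with side $1/K$ and centers $\boldsymbol\mu^\star_{\mathbf k}$. The parameters at resolution $K$ range over the box
$$\Theta_K:\qquad h\in[\underline h/K,\overline h/K],\quad \boldsymbol\mu_{\mathbf k}\in\mathcal X_K(\mathbf k),\quad \xi_{\mathbf k\mathbf s}\in[-B,B],\quad\sigma\in[\underline\sigma,\overline\sigma],$$
where $\mathbf k\in[K]^p$ and $\mathbf s$ runs over the $q=\binom{m+p}{p}$ multi-indices with $|\mathbf s|\le m$. Put
$$\varphi_{\mathbf k}(\mathbf x)=\varphi\Big(\frac{\mathbf x-\boldsymbol\mu_{\mathbf k}}h\Big),\qquad P_{\mathbf k}(\mathbf x)=\sum_{|\mathbf s|\le m}\xi_{\mathbf k\mathbf s}(\mathbf x-\boldsymbol\mu^\star_{\mathbf k})^{\mathbf s}.$$
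The *kernel mixture of polynomials* is
$$f=\sum_{\mathbf k}w_{\mathbf k}P_{\mathbf k},\qquad w_{\mathbf k}=\frac{\varphi_{\mathbf k}}{\sum_{\mathbf l}\varphi_{\mathbf l}}.\tag{1}$$
We write $\theta=(K,h,\boldsymbol\mu,\xi,\sigma)$ and $p_\theta(\mathbf x,y)=\phi_\sigma(y-f(\mathbf x))p_{\mathbf x}(\mathbf x)$.

Let $\kappa$ be the value of $\varphi$ on $\{\|\mathbf x\|_\infty=1/\underline h\}$. It is positive because $\underline h>1$. Every $\mathbf x\in\mathcal X_K(\mathbf k)$ satisfies $\|\mathbf x-\boldsymbol\mu_{\mathbf k}\|_\infty\le h/\underline h$, so $\varphi_{\mathbf k}(\mathbf x)\ge\kappa$. Since also each monomial is bounded by one, we have on $\mathcal X$
$$\sum_{\mathbf l}\varphi_{\mathbf l}\ge\kappa,\qquad|P_{\mathbf k}|\le qB,\qquad|f|\le qB.\tag{2}$$

### 2.2 Prior specification

The prior $\Pi$ is that of Xie and Xu (2017, Section 2.2).

- For constants $b_0\ge b_1>0$ and $r_0\ge0$, the resolution has tails
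$$e^{-b_0G(x)}\lesssim\Pi(K\ge x)\lesssim e^{-b_1G(x)},\qquad G(x)=x^p(\log x^p)^{r_0}.\tag{3}$$
- Given $K$, the $\xi_{\mathbf k\mathbf s}$ are independent draws from a fixed continuous positive density on $[-B,B]$.
- The parameter $\sigma$ is independent of all the others, and has a continuous positive density on $[\underline\sigma,\overline\sigma]$.
- Given $K$, the parameters $h$ and $\boldsymbol\mu_{\mathbf k}$ lie in the ranges above. Xie and Xu give them positive densities; we allow any distribution.

## 3 Convergence properties of the posterior distribution

**Theorem 1 (Rate of contraction).** *Let $f_0\in\mathfrak C^{\alpha,B}(\mathcal X)$ with $0<\alpha\le m$, and let $\epsilon_n=n^{-\alpha/(2\alpha+p)}(\log n)^{t/2}$, where*
$$t\ge\frac{2\alpha\max(r_0,1)}{2\alpha+p}+\max(0,1-r_0).$$
*There is a constant $M$ such that, for all large $n$,*
$$\mathbb E_0\,\Pi\big(\|f-f_0\|^2_{L_2(\mathbb P_{\mathbf x})}>M\epsilon_n^2\mid\mathcal D_n\big)\le6\exp\big(-n^{p/(2\alpha+p)}\big).$$
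*In particular, this posterior probability tends to zero in $\mathbb P_0$-probability.*

The last assertion, with strict inequality for $t$, is Theorem 1 of Xie and Xu (2017).

To set up the proof, let
$$L=L(\theta)=\prod_{i=1}^n\frac{p_\theta(\mathbf x_i,y_i)}{p_0(\mathbf x_i,y_i)},\qquad\mathcal A=\big\{\theta:\|f-f_0\|^2_{L_2(\mathbb P_{\mathbf x})}>M\epsilon_n^2\big\}.$$
For an integer $J$ to be chosen, define
$$Z=\int L\,d\Pi,\qquad S=\sup_{\theta:K\le J}L,\qquad T=\int_{\mathcal A}L^{1/2}\,d\Pi,\qquad R=\int_{\{K>J\}}L\,d\Pi .$$
Since $L\le S^{1/2}L^{1/2}$ on $\{K\le J\}$, Bayes' formula gives
$$\Pi(\mathcal A\mid\mathcal D_n)\le Z^{-1}\big(S^{1/2}T+R\big).\tag{4}$$
It remains to bound the expectations of $Z^{-1}$, $S$, $T$ and $R$. The first estimate concerns a single value of $\theta$.

**Lemma 1 (Moment bounds).** *There is $c_1>0$ such that, for every $\theta$,*
$$\mathbb E_0L=1,\qquad\mathbb E_0L^{1/2}\le\exp\big(-c_1n\|f-f_0\|^2_{L_2(\mathbb P_{\mathbf x})}\big).$$
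*If $n$ is large and $|\sigma-\sigma_0|\le1/n$, then also $\mathbb E_0L^{-1}\le\exp(C+Cn\|f-f_0\|_\infty^2)$.*

The second estimate shows that the prior puts enough mass where the last bound is useful. With $r=\max(r_0,1)$, set
$$K_n=\Big\lceil\big(n/(\log n)^r\big)^{1/(2\alpha+p)}\Big\rceil,\qquad a_n=K_n^p(\log n)^r .$$
Then $a_n\asymp n^{p/(2\alpha+p)}(\log n)^{2\alpha r/(2\alpha+p)}$, and for large $n$
$$nK_n^{-2\alpha}\le a_n,\qquad n^{p/(2\alpha+p)}\le a_n,\qquad a_n(\log n)^{\max(0,1-r_0)}\lesssim n\epsilon_n^2.\tag{5}$$

**Lemma 2 (Approximation and prior mass).** *Let $f_0$ be as in Theorem 1. There is $C_0$ such that, for large $n$, the set*
$$U=\big\{\theta:\|f-f_0\|_\infty\le C_0K_n^{-\alpha},\ |\sigma-\sigma_0|\le1/n\big\}$$
*satisfies $\Pi(U)\ge e^{-Ca_n}$.*

The third estimate controls the size of the model.

**Proposition 1 (Maximum likelihood bound).** *There is $C_2$ such that $\mathbb E_0S\le n^{C_2J^p}$ whenever $n\ge2$ and $1\le J^p\le n$.*

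*Proof of Theorem 1.* By the Cauchy–Schwarz inequality, $\Pi(U)^2\le Z\int_UL^{-1}d\Pi$. Lemmas 1 and 2 and (5) therefore give a constant $C_1$ with
$$\mathbb E_0Z^{-1}\le\Pi(U)^{-1}\sup_{\theta\in U}\mathbb E_0L^{-1}\le e^{C_1a_n}.$$
For $1\le J^p\le n$, Proposition 1, Lemma 1 and Fubini's theorem give
$$\mathbb E_0S\le n^{C_2J^p},\qquad\mathbb E_0T\le e^{-c_1Mn\epsilon_n^2},\qquad\mathbb E_0R=\Pi(K>J).$$
By Markov's inequality, each of these four variables exceeds $e^{a_n}$ times its bound with probability at most $e^{-a_n}$. So by (4), outside an event of probability at most $4e^{-a_n}$,
$$\Pi(\mathcal A\mid\mathcal D_n)\le e^{(C_1+3)a_n}\Big[\exp\big(C_2J^p\log n-c_1Mn\epsilon_n^2\big)+\Pi(K>J)\Big].\tag{6}$$

Take $J=\lceil(Ha_n/(\log n)^{r_0})^{1/p}\rceil$ with a constant $H\ge1$. For large $n$ we have $K_n^p\le J^p\le n$. As $\log K_n\gtrsim\log n$, it follows that $G(J)\ge cHa_n$ with $c$ independent of $H$. By (3), we can fix $H$ so that $\Pi(K>J)\le e^{-(C_1+4)a_n}$ for large $n$.

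With this choice, (5) gives $a_n+J^p\log n\lesssim n\epsilon_n^2$. We can therefore fix $M$ so that the first term in brackets in (6) is also at most $e^{-(C_1+4)a_n}$. The right side of (6) is then at most $2e^{-a_n}$. Hence $\mathbb E_0\Pi(\mathcal A\mid\mathcal D_n)\le6e^{-a_n}$, and (5) completes the proof. $\square$

## 4 Proofs of the three estimates

### 4.1 Proof of Lemma 1

Clearly $\mathbb E_0L=(\int p_\theta)^n=1$. Let $\Delta=f-f_0$, and let $\lambda$ be a real number with $v=\lambda\sigma_0^2+(1-\lambda)\sigma^2>0$. Completing the square in $y$ gives
$$\mathbb E_0L^\lambda=\Big(\int p_\theta^\lambda\,p_0^{1-\lambda}\Big)^n=\left[\frac{\sigma^{1-\lambda}\sigma_0^\lambda}{\sqrt v}\int\exp\Big(-\frac{\lambda(1-\lambda)\Delta^2}{2v}\Big)\,d\mathbb P_{\mathbf x}\right]^n .$$

For $\lambda=1/2$, the factor before the integral is at most one, and the integrand is at most $\exp(-\Delta^2/(8\overline\sigma^2))$. By (2), $|\Delta|\le(q+1)B$, so convexity of the exponential bounds this by $1-c_1\Delta^2$. Now use $1-z\le e^{-z}$.

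For $\lambda=-1$ and $|\sigma-\sigma_0|\le1/n$, we have $v=\sigma_0^2+O(1/n)\ge\underline\sigma^2/2$ when $n$ is large. The factor before the integral is then $1+O(1/n)$, and the integrand is at most $\exp(2\|\Delta\|_\infty^2/\underline\sigma^2)$. $\square$

### 4.2 Proof of Lemma 2

Fix an integer $\Lambda$ with $b_1\Lambda^p\ge2b_0$. We have $G(\Lambda K_n)\ge\Lambda^pG(K_n)$ and $G(K_n)\to\infty$, while $G(K_n)\le a_n$ for large $n$. Hence (3) gives
$$\Pi(K_n\le K<\Lambda K_n)\ge ce^{-b_0G(K_n)}-Ce^{-2b_0G(K_n)}\ge e^{-Ca_n}.$$

Fix $K$ in this range. Let $\xi^0_{\mathbf k\mathbf s}=D^{\mathbf s}f_0(\boldsymbol\mu^\star_{\mathbf k})/\mathbf s!$ for $|\mathbf s|\le\ell$, and $\xi^0_{\mathbf k\mathbf s}=0$ otherwise. These numbers lie in $[-B,B]$. The prior densities of $\xi_{\mathbf k\mathbf s}$ and $\sigma$ are bounded away from zero, so the event
$$\max_{\mathbf k,\mathbf s}|\xi_{\mathbf k\mathbf s}-\xi^0_{\mathbf k\mathbf s}|\le1/n,\qquad|\sigma-\sigma_0|\le1/n$$
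has conditional probability at least $(c/n)^{qK^p+1}\ge e^{-Ca_n}$.

It suffices to show that this event lies in $U$, whatever $h$ and $\boldsymbol\mu$ are. If $w_{\mathbf k}(\mathbf x)>0$, then $\|\mathbf x-\boldsymbol\mu^\star_{\mathbf k}\|_\infty\le(\overline h+1)/K$, and Taylor's theorem gives
$$|P_{\mathbf k}(\mathbf x)-f_0(\mathbf x)|\le q/n+CK^{-\alpha}\le C_0K_n^{-\alpha}.$$
By (1), $f(\mathbf x)$ is a convex combination of these values $P_{\mathbf k}(\mathbf x)$, so it obeys the same bound. $\square$

### 4.3 Proof of Proposition 1

Fix $K\le J$ and put $\eta=n^{-2}$. The box $\Theta_K$ has $d=(p+q)K^p+2$ sides of bounded length. Cut it into at most $(Cn^2)^d$ closed boxes with sides at most $\eta$, and let $Q$ be one of them. We claim that
$$\mathbb E_0\max_{\theta\in Q}L\le C.\tag{7}$$
Summing (7) over all $Q$ and all $K\le J$ proves the proposition.

For a function $g$ of $(\theta,\mathbf x)$, write $\operatorname{osc}g(\mathbf x)=\max_Qg-\min_Qg$. All functions below are continuous in $\theta$, so these extrema exist and are measurable.

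*The kernels.* For $0<u<1$, the set $\{\varphi>u\}$ is a cube $(-\rho,\rho)^p$ with $0\le\rho\le1$. Thus $\varphi_{\mathbf k}(\mathbf x)>u$ exactly when
$$\mu_{\mathbf kj}-\rho h<x_j<\mu_{\mathbf kj}+\rho h,\qquad j=1,\dots,p.$$
As $\theta$ ranges over $Q$, each of these $2p$ endpoints stays in an interval of length $2\eta$. So the points $\mathbf x\in\mathcal X$ with $\min_Q\varphi_{\mathbf k}(\mathbf x)\le u<\max_Q\varphi_{\mathbf k}(\mathbf x)$ lie in $2p$ slabs of total volume at most $4p\eta$. Integrating over $u$ gives
$$\int_{\mathcal X}\operatorname{osc}\varphi_{\mathbf k}(\mathbf x)\,d\mathbf x\le4p\eta.\tag{8}$$

*The regression function.* Regard $f$ in (1) as a function of the numbers $\varphi_{\mathbf k}\ge0$ and $P_{\mathbf k}$, on the convex set where $\sum_{\mathbf l}\varphi_{\mathbf l}\ge\kappa$ and $|P_{\mathbf k}|\le qB$. Its partial derivative in $P_{\mathbf k}$ is $w_{\mathbf k}$, and that in $\varphi_{\mathbf k}$ is $(P_{\mathbf k}-f)/\sum_{\mathbf l}\varphi_{\mathbf l}$. Since $\operatorname{osc}P_{\mathbf k}\le q\eta$, the mean value theorem and (2) give
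$$\operatorname{osc}f\le q\eta+\frac{2qB}\kappa\sum_{\mathbf k}\operatorname{osc}\varphi_{\mathbf k}.$$
By (8) and the boundedness of $p_{\mathbf x}$,
$$\int\operatorname{osc}f\,d\mathbb P_{\mathbf x}\lesssim K^p\eta\le1/n.\tag{9}$$

*The likelihood.* On $Q$, the value $f(\mathbf x)$ lies in an interval $I_{\mathbf x}$ of length $\operatorname{osc}f(\mathbf x)$, and $\sigma\in[\tau,\tau+\eta]$ for some $\tau\ge\underline\sigma$. Therefore
$$\int\max_Q\phi_\sigma(y-f(\mathbf x))\,dy\le\int\frac1{\sqrt{2\pi}\,\tau}\exp\Big(-\frac{\operatorname{dist}(y,I_{\mathbf x})^2}{2(\tau+\eta)^2}\Big)dy=1+\frac\eta\tau+\frac{\operatorname{osc}f(\mathbf x)}{\sqrt{2\pi}\,\tau}.$$
Integrating against $\mathbb P_{\mathbf x}$ and using (9), we get $\int\max_Qp_\theta\le1+C/n$. By independence of the observations,
$$\mathbb E_0\max_QL\le\mathbb E_0\prod_{i=1}^n\frac{\max_Qp_\theta(\mathbf x_i,y_i)}{p_0(\mathbf x_i,y_i)}=\Big(\int\max_Qp_\theta\Big)^n\le e^C,$$
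which is (7). $\square$

## 5 Discussion

The bound in Theorem 1 is uniform over $f_0\in\mathfrak C^{\alpha,B}(\mathcal X)$ and $\sigma_0\in[\underline\sigma,\overline\sigma]$. It is also summable in $n$, so the posterior probability tends to zero almost surely.

The proof shows which assumptions matter. It uses no lower bound on the design density, and nothing about the priors on the centers and the bandwidth beyond their ranges. It needs no modulus of continuity for the kernel, because (8) comes from monotonicity. The bounds on the coefficients and on $\sigma$ are used in Lemma 1 and Proposition 1. They are assumed in the original theorem too, and we have not tried to remove them.

We have treated only the main contraction theorem. Proposition 1 replaces the entropy bound of Xie and Xu for that purpose. Their results on sieve estimation, fixed designs and the partial linear model are outside the scope of this paper.

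## Appendix: Notations

We write $[K]=\{1,\dots,K\}$. For a vector $\mathbf s$ of nonnegative integers, $|\mathbf s|=\sum_js_j$, $\mathbf s!=\prod_js_j!$ and $\mathbf x^{\mathbf s}=\prod_jx_j^{s_j}$, and $D^{\mathbf s}$ is the corresponding partial derivative. The Euclidean norm is $\|\cdot\|$. The symbol $\|\cdot\|_\infty$ denotes the maximum norm of a vector or the supremum norm of a function on $\mathcal X$. Probability and expectation under the true distribution are $\mathbb P_0$ and $\mathbb E_0$.

The positive constants $c$ and $C$ may change at each occurrence. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when $a\lesssim b\lesssim a$. All constants, and the meaning of "large $n$", depend only on $\alpha$, $p_{\mathbf x}$ and the fixed ingredients of the model and the prior. They do not depend on $n$, $\theta$, $f_0$ or $\sigma_0$.

## References

Bariletto, N., Flores, B., and Walker, S. G. (2025). "Posterior consistency in parametric models via a tighter notion of identifiability." arXiv:2504.11360.

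Barron, A., Schervish, M. J., and Wasserman, L. (1999). "The consistency of posterior distributions in nonparametric problems." *Annals of Statistics*, 27: 536–561.

Bhattacharya, A., Pati, D., and Yang, Y. (2019). "Bayesian fractional posteriors." *Annals of Statistics*, 47: 39–66.

Ghosal, S., Ghosh, J. K., and van der Vaart, A. W. (2000). "Convergence rates of posterior distributions." *Annals of Statistics*, 28: 500–531.

Grünwald, P. D. and Mehta, N. A. (2019). "A tight excess risk bound via a unified PAC-Bayesian–Rademacher–Shtarkov–MDL complexity." In *Algorithmic Learning Theory*, PMLR 98.

Shen, W. and Ghosal, S. (2015). "Adaptive Bayesian procedures using random series priors." *Scandinavian Journal of Statistics*, 42: 1194–1213.

Shtarkov, Yu. M. (1987). "Universal sequential coding of single messages." *Problems of Information Transmission*, 23: 175–186.

Stone, C. J. (1982). "Optimal global rates of convergence for nonparametric regression." *Annals of Statistics*, 10: 1040–1053.

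Walker, S. G. and Hjort, N. L. (2001). "On Bayesian consistency." *Journal of the Royal Statistical Society, Series B*, 63: 811–821.

Walker, S. G., Lijoi, A., and Prünster, I. (2007). "On rates of convergence for posterior distributions in infinite-dimensional models." *Annals of Statistics*, 35: 738–746.

Xie, F., Jin, W., and Xu, Y. (2017). "A theoretical framework for Bayesian nonparametric regression." arXiv:1712.05731.

Xie, F. and Xu, Y. (2017). "Adaptive Bayesian nonparametric regression using a kernel mixture of polynomials with application to the partial linear model." arXiv:1710.08017.

Zhang, F. and Gao, C. (2020). "Convergence rates of variational posterior distributions." *Annals of Statistics*, 48: 2180–2207.

Zhang, T. (2006). "From ε-entropy to KL-entropy: Analysis of minimum information complexity density estimation." *Annals of Statistics*, 34: 2180–2210.
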